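# Whittaker dimensions, L-parameters, and generic packets for genuine representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine from the dual side the Whittaker dimension of every depth-zero irreducible genuine representation of a tame Brylinski–Deligne cover, assuming that the underlying split group and its principal endoscopic group have connected center. The answer is a sum of Weyl group multiplicities in a generalized Springer representation, taken over lifts of the parameter to the dual of the *linear* group. Such lifts need not exist. Consequently the expected extension of Shahidi's generic packet conjecture to covers is false, already for the double cover of $G_2(\mathbf Q_5)$. For simply connected groups we find all degrees in which it fails for regular depth-zero supercuspidal packets. For adjoint groups in very good degree we prove it for all tame discrete parameters.

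## 1. Introduction

Let $F$ be a $p$-adic field whose residue field $k$ has $q$ elements, and let $G$ be the group of $F$-points of a split connected reductive group. Fix a Borel subgroup $B=TU$ and a nondegenerate character $\psi$ of $U$. For an irreducible representation $\pi$ of $G$, the space $\mathrm{Wh}_\psi(\pi)$ of Whittaker functionals has dimension at most one. Shahidi's conjecture [Sh] predicts that this space is nonzero for some member of each tempered L-packet.

For a genuine representation of an $n$-fold Brylinski–Deligne cover $\overline G$, the Whittaker space can be large. This is why the local coefficients of the Langlands–Shahidi method become matrices. Gao, Shahidi and Szpruch [GSS, §1.2 (v)] single out three problems about it:

- **(A1)** to find a general formula for $\dim \mathrm{Wh}_\psi(\pi)$;
- **(A2)** to interpret this number on the dual side, even for theta representations;
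- **(A3)** to decide whether every tempered L-packet of $\overline G$ has a generic member, as is expected there.

Much is known about (A1) for particular families. Theta representations were treated in [KP, Ga1], unitary unramified principal series in [Ga2], depth-zero supercuspidal representations in [GW], and covers of $\mathrm{GL}_r$ in [Zo]. The closest earlier work is that of Gao, Gurevich and Karasiewicz [GGK], who extended [CS] by computing the Gelfand–Graev module over the pro-$p$ Iwahori–Hecke algebra; see also [Ka, GWa]. Depth-zero supercuspidal packets of tame covers are studied by Le and Zhao [LZ].

We treat all three problems in depth zero, for covers with $p\nmid n$. No other condition on $p$ is imposed. The answers come from a single map. Let $Y$ be the cocharacter lattice of $T$, and let $Y_{Q,n}\subset Y$ be the character lattice of the metaplectic dual group $\overline G^\vee$. Restriction gives an isogeny
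$$\nu:\ T^\vee=\mathrm{Hom}(Y,\mathbf C^\times)\longrightarrow \overline T^\vee=\mathrm{Hom}(Y_{Q,n},\mathbf C^\times)$$
from the torus of the ordinary dual group $G^\vee$ to that of $\overline G^\vee$. If $Y_{Q,n}=nY$, it is the $n$-th power map. A representation can be generic only if the inertial part of its parameter lifts through $\nu$ to a Frobenius-stable class. Its Whittaker dimension is then a weighted count of the lifts of Frobenius.

### 1.1. Main results

**1.1.1.** In §2 we attach an inertial parameter to every depth-zero genuine representation. In §§3–4 we assume:

> **(C)** the center of $G$ is connected, and the derived group of $\overline G^\vee$ is simply connected.

This holds for all tame covers of $G_2$, $F_4$ and $E_8$. It also holds whenever $Z(G)$ is connected and $n$ is prime to every $Q(\alpha^\vee)$, as for the Kazhdan–Patterson covers.

A *generic datum* $(J,s)$ records a generic cuspidal representation of a Levi subgroup $M_J(k)$, with Deligne–Lusztig parameter $s\in T^\vee$. Let $\iota$ be a generator of tame inertia.

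**Theorem 1.1** (Theorems 3.4 and 4.2). *Assume (C). Every generic irreducible genuine representation of depth zero contains the type of some generic datum $(J,s)$. The irreducible representations containing this type are parametrized by enhanced L-parameters $(\phi,\rho)$ with $\phi(\iota)=\nu(s)$, and*
$$\dim \mathrm{Wh}_\psi(\pi(\phi,\rho))=\sum_{t'\in \nu_J^{-1}(t)/W_t}\big\langle \kappa_{t'},\,E^{\rm irr}(\phi,\rho)\big\rangle_{W_{t'}}.$$

Here $t$ is the unitary part of the cuspidal support of $(\phi,\rho)$. The $t'$ are the parameters of the linear group $M_J$ that lie over $t$ and have inertial part $s$. The groups $W_t$ and $W_{t'}$ are their stabilizers, and $\kappa_{t'}$ is an explicit character. For bounded $\phi$, the space $E^{\rm irr}(\phi,\rho)$ is the $\rho$-part of the homology of a generalized Springer fiber. In general it is the simple quotient of that homology as a graded Hecke algebra module.

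For Iwahori-spherical representations the statement simplifies. Let $\mathcal R$ be the local system on the regular semisimple set of $\overline G^\vee$ whose fiber at $\gamma\in\overline T^\vee$ is $\mathbf C[\nu^{-1}(\gamma)]$.

**Corollary 1.2** (Corollary 4.3). *Assume (C). A tempered Iwahori-spherical representation with Kazhdan–Lusztig parameter $(t,u,\rho)$ has Whittaker dimension equal to the multiplicity of $\rho$ in the stalk of $\mathrm{IC}(\mathcal R)$ at $tu$. For a theta representation, the Whittaker dimension is the number of regular semisimple classes of $G^\vee$ lying over the unitary part of its Satake parameter.*

**1.1.2.** In §5 we turn to (A3). Call a tame parameter *regular elliptic* if it is discrete and the centralizer of $\phi(\iota)$ is a torus.

**Theorem 1.3** (Theorem 5.1 and Corollary 5.2). *Let $G$ be almost simple and simply connected, with $Q=1$ on short coroots.*

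1. *Suppose that a bad prime of $G$ divides $n$, and exclude the case $G=\mathrm{Sp}_{2r}$, $n\equiv2 \pmod 4$. If $q$ is large in terms of the type of $G$, then some regular elliptic parameter has a nonempty supercuspidal packet in which no member is generic for any $\psi$.*
2. *In all other cases, the packet of every regular elliptic parameter has a generic member.*

The double cover of $G_2(\mathbf Q_5)$ already has such a packet, with four members. In the other direction we have the following.

**Theorem 1.4** (Theorem 5.5). *Let $G$ be simple and adjoint. Suppose that $n$ is prime to the bad primes of $G$, to $|Z(G^\vee)|$ and to every $Q(\alpha^\vee)$. Then every tame discrete parameter is the parameter of a generic representation of $\overline G$.*

Thus for the standard covers of $G_2$, $F_4$ and $E_8$, with $q$ large, Shahidi's conjecture holds for all tame discrete parameters if and only if $n$ is prime to the bad primes.

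### 1.2. Several remarks

(i) We do not treat positive depth or the case $p\mid n$. The reduction to depth zero for linear groups in [DF, OT] suggests how the first restriction might be removed.

(ii) We construct parameters only where they are needed, namely for generic data and for regular elliptic packets. In the first case the construction depends on a choice of unramified twist, and the theorems hold for every choice. In the second case there is no such ambiguity. We have not compared our normalization with that of [LZ]; see Remark 5.4.

(iii) The computation of Hecke algebras in §3 follows the method of Morris [Mo], arranged as in [AFMO]. Comparisons with unipotent Hecke algebras appear in [Oh] for linear groups and in [Sa, Wa] for genuine principal series. For Iwahori-spherical representations, Theorem 3.4 also follows from [GGK].

## 2. Depth-zero genuine representations

### 2.1. Covering groups and dual groups

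Let $O$ be the ring of integers of $F$, with maximal ideal $\mathfrak p$ and uniformizer $\varpi$. Assume $n\mid q-1$, and fix an embedding $\mu_n\subset\mathbf C^\times$. Write $(X,\Phi,\Delta;Y,\Phi^\vee,\Delta^\vee)$ for the root datum of $G$ and $W$ for its Weyl group.

Let $\overline G$ be the cover attached to a pair $(D,\eta)$ with $\eta=1$, as in [BD], [GG] and [GSS, §2.1]. Its quadratic form is $Q$, with bilinear form $B_Q$. The cover splits canonically over unipotent subgroups and uniquely over pro-$p$ subgroups. It also splits over $K=G(O)$, and we fix such a splitting. With the usual elements $\overline e_\alpha,\overline w_\alpha,\overline h_\alpha$, one has $B_Q(\alpha^\vee,y)=\alpha(y)Q(\alpha^\vee)$ and
$$[y(a),y'(b)]=(a,b)_n^{B_Q(y,y')},\qquad \overline h_\alpha(a)\overline h_\alpha(b)=\overline h_\alpha(ab)(a,b)_n^{Q(\alpha^\vee)}.\tag{2.1}$$

Put $Y_{Q,n}=\{y\in Y: B_Q(y,Y)\subset n\mathbf Z\}$ and $n_\alpha=n/\gcd(n,Q(\alpha^\vee))$. The group $\overline G^\vee$ has maximal torus $\overline T^\vee$ and roots $n_\alpha\alpha^\vee$. We split the L-group of [We] by a distinguished character, normalized so that $K$-spherical representations have unramified parameters. An L-parameter is then a homomorphism $W_F\times\mathrm{SL}_2(\mathbf C)\to\overline G^\vee$. It is *tame* if it is trivial on wild inertia.

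Fix a generator $\iota$ of tame inertia and a Frobenius element with $\mathrm{Fr}\,\iota\,\mathrm{Fr}^{-1}=\iota^q$. For $w\in W$, this identifies the characters of the finite torus $T_w(k)$ with $\{s\in T^\vee:s^q=w(s)\}$. In the same way, the character $c\mapsto(\varpi,c)_n$ of $k^\times$ corresponds to a primitive $n$-th root of unity $\zeta$. Set
$$z_y=\zeta^{B_Q(y,\cdot)}\in T^\vee .$$
The map $y\mapsto z_y$ induces a $W$-equivariant isomorphism from $Y/Y_{Q,n}$ onto $Z_\nu:=\ker\nu$.

### 2.2. Covering parahoric subgroups

Let $\mathcal A=Y\otimes\mathbf R$ be the apartment, with origin $o$ fixed by $K$. Its affine roots are the functions $a=\alpha+j$ with $j\in\mathbf Z$. For a facet $\sigma$, let $G_\sigma$ be the parahoric subgroup and $G_\sigma^+$ its pro-$p$ radical. They contain $e_\alpha(\mathfrak p^j)$ when $a\geq0$, respectively $a>0$, on $\sigma$.

Let $\widetilde W=Y\rtimes W$, where translation by $y$ is represented by $y(\varpi)^{-1}$. Let $W_\sigma$ be generated by the reflections in the affine roots that vanish on $\sigma$.

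We let $\widetilde W$ act on $Y^\natural=Y\oplus\mathbf Z$. The group $W$ acts on the first factor, and $y$ acts by
$$(y',m)\mapsto (y',m-B_Q(y,y')).$$
For $a=\alpha+j$ put $a^\vee=(\alpha^\vee,jQ(\alpha^\vee))$. The map $a\mapsto a^\vee$ is equivariant, and the reflection in $a$ acts on $Y^\natural$ as the reflection defined by $(\alpha,a^\vee)$. The affine roots vanishing on $\sigma$ therefore define a split reductive $k$-group $\mathsf G^\natural_\sigma$ with cocharacter lattice $Y^\natural$. It is a central extension by $\mathbf G_m$ of the reductive quotient of $G_\sigma$.

The following is an explicit form of the residual extension of [BD, §12.11].

**Lemma 2.1.** *The group $\overline G_\sigma/G^+_\sigma$ is the push-out of $\mathsf G_\sigma^\natural(k)$ along $c\mapsto(\varpi,c)_n$. This identification is compatible with passage to Levi subgroups. It is also compatible with conjugation by $\overline{N(T)}$, which acts on $Y^\natural$ through $\widetilde W$.*

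*Proof.* Send $(t,c)\in T(k)\times k^\times$ to $t\cdot(\varpi,c)_n$, using the splitting of $K$. Send the root element $x_a(u)$ to $\overline e_\alpha(\varpi^ju)$. We check Steinberg's relations [St, §6].

Additivity, the commutator relations and the conjugation relations hold because the splitting over unipotent subgroups is invariant under conjugation. The remaining relation identifies the coroot. It follows from (2.1), since for $u\in O^\times$
$$\overline w_\alpha(\varpi^ju)\,\overline w_\alpha(\varpi^j)^{-1}=\overline h_\alpha(\varpi^ju)\,\overline h_\alpha(\varpi^j)^{-1}=\overline h_\alpha(u)\,(\varpi,u)_n^{jQ(\alpha^\vee)}.$$
We obtain a morphism of central extensions of $G_\sigma/G_\sigma^+$, which is the assertion. The compatibilities are checked on generators, using the commutator formula in (2.1). ∎

An irreducible genuine representation of $\overline G_\sigma/G_\sigma^+$ thus lies in a Deligne–Lusztig series of $\mathsf G_\sigma^\natural(k)$, with parameter of the form $(s,\zeta)\in T^\vee\times\mathbf C^\times$. We call $s$ its parameter. The dual action of $\widetilde W$ on $T^\vee\times\{\zeta\}$ is
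$$(yw)\cdot s=z_y\,w(s).\tag{2.2}$$
This action commutes with $s\mapsto s^q$. The parameter $s$ is defined up to $W_\sigma$, and $s^q\in W_\sigma\cdot s$.

### 2.3. Inertial parameters

An irreducible genuine representation $\pi$ has *depth zero* if some $\pi^{G_\sigma^+}$ is nonzero. It then contains a pair $(\sigma,\tau)$ with $\sigma\subset\mathcal A$ and $\tau$ cuspidal. The next lemma is standard; see [HW, §3].

**Lemma 2.2.** *Suppose that $v\in\widetilde W$ intertwines two cuspidal pairs $(\sigma,\tau)$ and $(\sigma',\tau')$. Then $\sigma$ and $v\sigma'$ span the same affine subspace, and $\tau\simeq{}^v\tau'$. Such a $v$ exists if both pairs occur in one irreducible representation.*

*Proof.* The image of $G_\sigma\cap G^+_{v\sigma'}$ in $G_\sigma/G_\sigma^+$ is the unipotent radical of a parabolic subgroup. Since $\tau$ is cuspidal, this radical is trivial, so $v\sigma'$ lies in the span of $\sigma$. By symmetry the spans agree. The two reductive quotients then coincide, and the intertwiner is an isomorphism. The last assertion follows from the affine Bruhat decomposition. ∎

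**Definition 2.3.** The *inertial parameter* of $\pi$ is the $W$-orbit of $\nu(s)$, where $s$ is the parameter of any constituent of any $\pi^{G_\sigma^+}$.

This is well defined by Lemma 2.2 and (2.2), since Harish-Chandra induction preserves series. For a principal series it records the central character of the inducing representation on $Y_{Q,n}\otimes O^\times$. It therefore agrees with the value at $\iota$ of the parameter defined in [We].

### 2.4. Whittaker functionals

Let $x_\psi$ be the hyperspecial vertex of the reduced apartment such that, for each $\alpha\in\Delta$, the character $\psi$ is trivial on $U_\alpha\cap G^+_{x_\psi}$ and nontrivial on $U_\alpha\cap G_{x_\psi}$.

The following statement is known for linear groups [DHKM]. For covers, the supercuspidal case is treated in [GW], and the case of pro-$p$ Iwahori fixed vectors in [GGK, Ka].

**Proposition 2.4.** *If $\pi$ has depth zero, then $\dim\mathrm{Wh}_\psi(\pi)$ is the multiplicity of $\psi|_{U\cap G_{x_\psi}}$ in $\pi^{G_{x_\psi}^+}$.*

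*Proof.* For a facet $\sigma$ of the reduced building, let $e_\sigma$ be the projector onto $\pi^{G_\sigma^+}$. These spaces form the Schneider–Stuhler complex, which is a resolution of $\pi$ [SS].

Indeed, the proof of exactness in [MS, Theorem 2.4] uses only two relations. The projectors of adjacent vertices commute, and $e_xe_ze_y=e_xe_y$ when $z$ lies in the hull of $x$ and $y$. These relations come from the factorizations
$$G^+_{[x,y]}=G_x^+G_y^+,\qquad G_z^+=(G_z^+\cap G_x^+)(G_z^+\cap G_y^+).$$
Each takes place inside one pro-$p$ group, so it holds in $\overline G$.

Now take $(U,\psi)$-coinvariants, and use $x_\psi$ as origin. The apartment is a fundamental domain for $U$. Hence $\pi_{U,\psi}$ is computed by a complex with one term
$$V_\sigma=(\pi^{G_\sigma^+})_{U\cap G_\sigma,\psi}$$
for each facet of the apartment. This term vanishes unless $\sigma$ lies in the cone $\mathcal K=\{x:\alpha(x)\leq0\text{ for all }\alpha\in\Delta\}$.

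For $x\in\sigma\subset\mathcal K$ and $\alpha>0$, put $m_\alpha=\lceil-\alpha(x)\rceil\geq0$. We may identify $V_\sigma$ with the space of vectors that transform by $\psi$ under $U\cap G_\sigma$ and are fixed by $B^-\cap G_\sigma^+$, where $B^-$ is the opposite Borel subgroup. Both groups depend only on $m=(m_\alpha)$, so we call this space $V_m$.

No $m_\alpha$ increases on passing to a face. The complex is therefore filtered by $\sum m_\alpha$. Each graded piece is a sum of terms of the form $V_m$ tensored with the chain complex of
$$S_m=\{x\in\mathcal K:m(x)=m\}.$$
We claim that this chain complex is acyclic for $m\neq0$. Since $S_0=\{x_\psi\}$, the claim proves the proposition.

The set $S_m$ is a product over the components of $\Phi$, so we may assume that $\Phi$ is irreducible. A nonempty $S_m$ is then a closed simplex with some of its codimension-one faces removed. Its complex is acyclic provided that some, but not all, of these faces are removed.

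Choose a vector $\xi\neq0$ such that, for simple $\alpha$, we have $\alpha(\xi)=0$ if $m_\alpha=0$ and $\alpha(\xi)>0$ otherwise. The inequalities $m_\alpha-1<-\alpha(x)\leq m_\alpha$ show that a line of direction $\xi$ through $S_m$ meets it in a half-open interval. So the simplex has boundary points both inside and outside $S_m$, as required. ∎

## 3. Hecke algebras of generic types

In this section and the next we assume (C). By Steinberg's connectedness theorem, the stabilizer in $W$ of $s\in T^\vee$ is generated by the reflections with $s(\alpha^\vee)=1$. Likewise the stabilizer $W_g$ of $g\in\overline T^\vee$ is generated by the reflections with $g(n_\alpha\alpha^\vee)=1$. All nondegenerate characters of $U$ are conjugate, so we take $x_\psi=o$.

### 3.1. Generic data

For $J\subset\Delta$, let $M=M_J$ be the standard Levi subgroup and $W_J$ its Weyl group. Let $\mathcal A_J\subset\mathcal A$ be the fixed space of $W_J$, and put $Y^J=Y\cap\mathcal A_J$.

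A *generic datum* is a pair $(J,s)$ such that $s\in T^\vee$ has trivial stabilizer in $W_J$, and
$$s^q=w(s)\quad\text{for some } w\in W_J\text{ with fixed space }\mathcal A_J.$$
It gives an irreducible cuspidal Deligne–Lusztig representation $\tau=\tau_s$ of $M(k)$. Since $Z(M)$ is connected, these are exactly the generic cuspidal representations of $M(k)$, by [DL, §10].

Call a facet that is open in $\mathcal A_J$ a *cell*. For a cell $\sigma$ we have $\overline G_\sigma=\overline{M(O)}\,G_\sigma^+$, so $\tau$ inflates to a genuine representation of $\overline G_\sigma$. For a smooth genuine representation $\pi$, put
$$\pi_\sigma=\mathrm{Hom}_{\overline G_\sigma}(\tau,\pi).$$
The endomorphism algebra $\mathcal H$ of this functor is the Hecke algebra of $(\overline G_\sigma,\tau)$. The map $\pi\mapsto\pi_\sigma$ is a bijection from the irreducible representations containing $\tau$ to the simple $\mathcal H$-modules.

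### 3.2. A linear group attached to the datum

Put $g=\nu(s)$ and $H^\vee=Z_{\overline G^\vee}(g)$. Let $\widetilde W_s$ be the stabilizer of $s$ for the action (2.2), and set
$$\Sigma_s=\{\alpha+j:\ s(\alpha^\vee)\,\zeta^{jQ(\alpha^\vee)}=1\}.$$
The reflections in $\Sigma_s$ lie in $\widetilde W_s$.

**Lemma 3.1.** *There is a connected reductive $F$-group $H$ with dual group $H^\vee$, split over $F^{\rm ur}$, with the following properties.*

1. *Over $F^{\rm ur}$ it has apartment $\mathcal A$, the hyperplanes of $\Sigma_s$ as walls, and Iwahori–Weyl group $\widetilde W_s$. Frobenius acts by $w$.*
2. *Its Iwahori–Weyl group over $F$ is $W_\tau:=\{v\in\widetilde W_s:v\mathcal A_J=\mathcal A_J\}$. This group maps isomorphically onto the stabilizer of $\tau$ in $\mathrm{Stab}_{\widetilde W}(\mathcal A_J)/W_J$.*

*Proof.* The gradients of $\Sigma_s$ form the system $\Phi_g=\{\alpha:g(n_\alpha\alpha^\vee)=1\}$. For each $\alpha\in\Phi_g$, the integer $j$ runs over a coset of $n_\alpha\mathbf Z$. Choose a point $x_1$ at which a lift of each simple root of $\Phi_g$ vanishes. Applying reflections, every $\alpha\in\Phi_g$ has a lift vanishing at $x_1$.

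With $x_1$ as origin, the walls are $\alpha/n_\alpha\in\mathbf Z$. The translations in $\widetilde W_s$ form $Y_{Q,n}$, and the linear parts form $W_g=W(\Phi_g)$. Thus $\widetilde W_s=Y_{Q,n}\rtimes W_g$. These are the data of the split group dual to $H^\vee$.

Replacing $s$ by $s^q=w(s)$ changes neither $\Sigma_s$ nor $\widetilde W_s$, so $w$ normalizes both. No element of $\Sigma_s$ vanishes on $\mathcal A_J$, because $s$ is regular for $W_J$. Hence $w$ preserves the $\Sigma_s$-alcove $\mathcal C$ containing a given cell.

We may take $x_1$ in the closure of $\mathcal C$. Then $w=\omega\vartheta$ up to a translation along the center, where $\vartheta\in W_gw$ is an automorphism of the based root datum and $\omega$ has length zero in the extended affine Weyl group of the adjoint group. Let $H$ be the inner twist by $\omega$ of the unramified group defined by $\vartheta$. This proves (1).

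The Iwahori–Weyl group over $F$ is the centralizer of $w$ in $\widetilde W_s$ [Ri]. An element of this centralizer preserves $\mathcal A_J$. Conversely, if $v\in\widetilde W_s$ preserves $\mathcal A_J$, then $vwv^{-1}$ lies in $W_J$ and sends $s$ to $s^q$, so it equals $w$.

Finally, ${}^v\tau_s=\tau_{v\cdot s}$ by Lemma 2.1, and $W_J$ acts freely on the orbit of $s$. This proves (2). ∎

We recall what Bruhat–Tits theory gives for $H$; see [Ri, Lu]. Call a hyperplane $h$ of $\mathcal A_J$ *relevant* if some element of $\Sigma_s$ vanishes on it. If $2N_h$ elements do so, put $q_h=q^{N_h}$. The longest element $r_h$ of the corresponding finite Weyl group lies in $W_\tau$ and acts on $\mathcal A_J$ as the reflection in $h$. We have
$$W_\tau=W^{\rm aff}_\tau\rtimes\Omega=\Lambda\rtimes W_0.\tag{3.1}$$
Here:

- $W_\tau^{\rm aff}$ is the Coxeter group generated by the $r_h$ for the walls of $\mathcal D=\mathcal C\cap\mathcal A_J$;
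- $\Omega$ is abelian and stabilizes $\mathcal D$;
- $\Lambda$ is the subgroup acting on $\mathcal A_J$ by translations;
- $W_0\subset W^{\rm aff}_\tau$ is the stabilizer of a special point $x_0$.

Since $W_J\cap\widetilde W_s=1$, we may identify
$$\Lambda=\{y\in Y^J: z_ys\in W_J(s)\},$$
a sublattice of finite index in $Y^J$.

The Iwahori–Hecke algebra $\mathcal H_H$ has a basis $(T_v)_{v\in W_\tau}$. It satisfies $T_vT_{v'}=T_{vv'}$ when lengths add, and $(T_{r_h}+1)(T_{r_h}-q_h)=0$ for the walls $h$ of $\mathcal D$.

### 3.3. Comparison of Hecke algebras

For two cells define
$$\Theta_{\sigma'\sigma}=[G_\sigma^+:G^+_\sigma\cap G_{\sigma'}^+]^{1/2}\,e_{\sigma'}:\ \pi_\sigma\longrightarrow\pi_{\sigma'}.$$
The index is $q^d$, where $d$ is the number of affine root hyperplanes separating the cells.

Suppose that no affine root hyperplane separates $\sigma'$ from both $\sigma$ and $\sigma''$. Then $G_{\sigma'}^+=(G_{\sigma'}^+\cap G^+_{\sigma''})(G_{\sigma'}^+\cap G^+_\sigma)$ and the indices multiply. Therefore
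$$\Theta_{\sigma''\sigma'}\Theta_{\sigma'\sigma}=\Theta_{\sigma''\sigma}.\tag{3.2}$$

**Lemma 3.2.** *Let $\sigma,\sigma'$ be adjacent cells whose common face $f$ spans the hyperplane $h$ of $\mathcal A_J$. Let $I$ be the representation of $\mathsf G_f^\natural(k)$ parabolically induced from $\tau$.*

1. *If $h$ is not relevant, then $\Theta_{\sigma\sigma'}\Theta_{\sigma'\sigma}=1$.*
2. *If $h$ is relevant, then $I$ has two irreducible constituents. Their dimensions have ratio $q_h$, and the larger one is generic.*

*Proof.* Embed $\mathsf G^\natural_f$ in a group with connected center and the same derived group, and extend the character of the torus. Then $I$ extends to a representation $I'$, which is a Deligne–Lusztig character up to sign. The centralizer of its parameter is connected. The roots of this centralizer correspond to the elements of $\Sigma_s$ that vanish on $h$.

In case (1) the centralizer is a torus, so $I'$ is irreducible. The composite of the two standard intertwining operators is then a scalar. Its coefficient on the trivial double coset is $1$, by the normalization of $\Theta$.

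In case (2), by [DL, Theorem 10.7], $I'$ contains both the generic and the semisimple character of its series. The ratio of their degrees is the $p$-part of the order of the centralizer, which is $q_h>1$. We induced from a maximal parabolic subgroup, so $\dim\mathrm{End}(I)\leq2$. The assertion follows. ∎

It follows that **(3.2) holds as soon as no relevant hyperplane separates $\sigma'$ from both $\sigma$ and $\sigma''$**. To see this, move $\sigma'$ towards $\sigma''$ along a minimal gallery. If the hyperplane crossed at a given step does not separate $\sigma'$ from $\sigma$, the composite is unchanged by the original form of (3.2). If it does, it is not relevant, and the composite is unchanged by Lemma 3.2 (1).

In particular, the functors $\pi\mapsto\pi_\sigma$ for $\sigma\subset\mathcal D$ are canonically identified.

**Theorem 3.3.** *There is a support-preserving isomorphism $\mathcal H\simeq\mathcal H_H$, unique up to twisting by a character of $\Omega$. For a wall $h$ of $\mathcal D$, the element $T_{r_h}$ acts by $-1$ on the generic constituent in Lemma 3.2 (2).*

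*Proof.* For $v\in W_\tau$, choose a lift to $\overline{N(T)}$ and an isomorphism ${}^v\tau\simeq\tau$. These give maps $[v]:\pi_\sigma\to\pi_{v\sigma}$ that commute with the $\Theta$'s and are multiplicative up to scalars. Fix a cell $\sigma\subset\mathcal D$, and put $T_v=\Theta_{\sigma,v\sigma}[v]$. By the strengthened form of (3.2),
$$T_vT_{v'}\in\mathbf C^\times T_{vv'}\quad\text{when lengths add in }W_\tau.\tag{3.3}$$

*The quadratic relations.* Let $r=r_h$ for a wall $h$ of $\mathcal D$, and take $\sigma$ adjacent to $h$. Then $T_r$ is the nontrivial standard basis element of $\mathrm{End}(I)$ [HL], so it has trace zero on $I$. By Lemma 3.2 (2), there is a unique way to rescale it so that it acts by $-1$ on the generic constituent and by $q_h$ on the other.

Now (3.3) shows that every $T_v$ is invertible. The element $T_v$ is supported on the double coset of $v$. By Lemmas 2.2 and 3.1, the $T_v$ form a basis of $\mathcal H$.

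*The braid relations.* By (3.3), a braid relation holds up to a scalar $c$. Such a relation says that $T_{r_h}$ is conjugate to $c\,T_{r_{h'}}$ for some wall $h'$. Hence $\{-1,q_h\}=\{-c,cq_{h'}\}$. Since $q_h,q_{h'}>1$, comparing absolute values forces $c=1$. The same argument gives $T_\omega T_rT_\omega^{-1}=T_{\omega r\omega^{-1}}$ for $\omega\in\Omega$.

Thus $\mathcal H$ is the crossed product of the Hecke algebra of $W_\tau^{\rm aff}$ with a twisted group algebra $\mathbf C[\Omega,\gamma]$.

*The cocycle.* It suffices to show that $\mathbf C[\Omega,\gamma]$ is commutative. This algebra is the quotient of $\mathcal H$ by the relations $T_r=-1$. By (3.1), $\Lambda$ maps onto $\Omega$, and $\Lambda$ is generated by its $G$-dominant elements. So it is enough to show that $T_y$ and $T_{y'}$ commute for dominant $y,y'\in\Lambda$. By (3.2), this amounts to the commutation of $[y]$ and $[y']$.

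The element $y(\varpi)$ is central in $M$. Conjugation by it twists $\tau$ by the character $\chi_y=[y(\varpi),\cdot\,]$ of $M(k)$. Thus $[y]$ is given by a lift of $y(\varpi)^{-1}$ and an operator $A_y$ intertwining $\tau$ with its twist.

The products $A_yA_{y'}$ and $A_{y'}A_y$ are proportional by Schur's lemma. Since $\chi_y$ is trivial on unipotent elements, $A_y$ preserves the Whittaker line of $\tau$. The two products agree on this line, so they are equal.

Also $\chi_y$ is trivial on the center of $M(k)$, because $\tau\otimes\chi_y\simeq\tau$. Therefore
$$[y(\varpi),y'(\varpi)]=(\varpi,-1)_n^{B_Q(y,y')}=\chi_y(y'(-1))=1.$$
Hence $\gamma$ is trivial. Two trivializations differ by a character of $\Omega$. ∎

### 3.4. Whittaker dimension and the Hecke module

Let $x\in Y^J$. Its stabilizer in $\widetilde W_s$ is conjugate to the stabilizer of $z_{-x}s$ in $W$. It is therefore generated by the reflections in those roots of $\Sigma_s$ that vanish at $x$. Taking $w$-fixed points, the stabilizer $W_{\tau,x}$ is generated by the $r_h$ with $x\in h$. If $x\in\overline{\mathcal D}$, it gives a finite parabolic subalgebra $\mathcal H_x\subset\mathcal H$.

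**Theorem 3.4.** *A generic irreducible genuine representation of depth zero contains $\tau_s$ for some generic datum $(J,s)$. For every irreducible $\pi$ containing $\tau_s$,*
$$\dim\mathrm{Wh}_\psi(\pi)=\sum_{x\in Y^J/W_\tau}\dim\mathrm{Hom}_{\mathcal H_x}(\mathrm{sgn},\pi_\sigma),$$
*where the representatives $x$ are taken in $\overline{\mathcal D}$.*

*Proof.* By Proposition 2.4 and uniqueness of Whittaker models for $G(k)$, the left side is the number of generic constituents of $\pi^{G_o^+}$, counted with multiplicity. The cuspidal support of such a constituent is generic. This gives the first assertion.

Suppose that $\pi$ contains $\tau_s$, and consider a cuspidal pair for a Harish-Chandra series that meets $\pi^{G_o^+}$. By Lemma 2.2, some $v\in\widetilde W$ carries this pair to a cell equipped with $\tau_s$. Put $x=v(o)\in Y^J$. The series is then that of $(M,\tau_{z_{-x}s})$.

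Two points $x,x'\in Y^J$ give the same series exactly when $u(z_{-x}s)=z_{-x'}s$ for some $u\in W$ preserving $\mathcal A_J$. Equivalently, the affine map $a\mapsto x'+u(a-x)$ belongs to $W_\tau$. So the series that can occur are indexed by $Y^J/W_\tau$.

After translation by $x$, the series in question is that of $\tau$ in $\overline G_x/G_x^+$. By heredity of Whittaker models it has a unique generic member, which occurs once in the induced representation. This member corresponds to a character of the endomorphism algebra $\mathcal H_x$. Its multiplicity in $\pi^{G_x^+}$ is the multiplicity of that character in $\pi_\sigma$.

For each wall $h$ of $\mathcal D$ through $x$, the generic member occurs in the representation induced from the generic constituent of Lemma 3.2 (2). By Theorem 3.3, the character therefore sends $T_{r_h}$ to $-1$. ∎

## 4. The dual side

### 4.1. L-parameters

The element $g$ is central in $H^\vee$ and satisfies $\vartheta(g)=g^q$. Choose a representative $\dot\vartheta\in\overline G^\vee$ that preserves a pinning of $H^\vee$. We obtain a homomorphism
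$${}^LH=H^\vee\rtimes W_F\longrightarrow\overline G^\vee,\qquad \iota\mapsto g,\quad\mathrm{Fr}\mapsto\dot\vartheta,$$
which is the inclusion on $H^\vee$. It turns an unramified parameter of $H$ into a tame parameter $\phi$ of $\overline G$ with $\phi(\iota)=g$. We use the same letter for both parameters, and enhancements are those for $H$.

Put $\mathbb T=\mathrm{Hom}(\Lambda,\mathbf C^\times)$. Let $\mathrm{sgn}$ be the character of $W_\tau$ given by the determinant on $\mathcal A_J$. We need the following known results on the linear group $H$. Parts (1) and (2) are from [KL, Lu, AMS, So2], part (3) is the scaling deformation of [So1, §4.1], and for (4) see [Re, So3].

**Theorem 4.1.**

1. *The simple $\mathcal H_H$-modules $V(\phi,\rho)$ are parametrized by the enhanced unramified parameters of $H$ in one dual Bernstein component. Their cuspidal supports form the set $\mathbb T/W_0$.*
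2. *Let $t\in\mathbb T$ be the unitary part of the cuspidal support of $(\phi,\rho)$, and let $W_t\subset W_0$ be its stabilizer. Let $u$ be the unipotent element defined by $\phi|_{\mathrm{SL}_2}$. Consider the generalized Springer fiber of $u$ in the centralizer of the compact part of Frobenius, with its cuspidal local system. The $\rho$-part $E(\phi,\rho)$ of its homology is a module over a graded Hecke algebra containing $\mathbf C[W_t]$. It has a unique simple quotient $E^{\rm irr}(\phi,\rho)$, and it is simple if $\phi$ is bounded. After twisting by the sign, this quotient corresponds to $V(\phi,\rho)$ under Lusztig's reduction theorems.*
3. *As the parameters $q_h^\epsilon$ vary from $\epsilon=1$ to $\epsilon=0$, the module $V(\phi,\rho)$ deforms continuously to*
$$V_0=\mathrm{Ind}_{\Lambda\rtimes W_t}^{\Lambda\rtimes W_0}\big(t\otimes\mathrm{sgn}\otimes E^{\rm irr}(\phi,\rho)\big).$$
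4. *If $H$ is unramified, then $x_0$ may be taken to be any hyperspecial point. The Springer fibers are then the ordinary ones, and $E(\phi,\mathbb 1)$ contains the trivial representation of $W_t$ in degree zero.*

The literature has several conventions for extending the sign twist beyond the reflection subgroup of $W_t$. We use the determinant, as in (3).

Let $\pi(\phi,\rho)$ be the representation of $\overline G$ that corresponds to $V(\phi,\rho)$ under Theorem 3.3.

### 4.2. The formula

Consider the tame parameters $W_F\to M^\vee$ of the *linear* group $M$ that send $\iota$ to $s$. They send $\mathrm{Fr}$ into $T^\vee\dot w$. Up to conjugacy, they form a torsor under
$$\mathbb T':=T^\vee/(1-w)T^\vee=\mathrm{Hom}(Y^J,\mathbf C^\times).$$
We identify this torsor with $\mathbb T'$ by choosing a base point. Restriction to $\Lambda$ is a $W_0$-equivariant isogeny
$$\nu_J:\mathbb T'\longrightarrow\mathbb T.$$

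For $t'\in\mathbb T'$ with stabilizer $W_{t'}\subset W_0$, define
$$\kappa_{t'}(v)=t'\big(v(o)\big),\qquad v\in W_{t'}.$$
This makes sense because $v(o)\in Y^J$, and it is a character because $v\mapsto v(o)$ is a cocycle. It is trivial when $x_0=o$.

**Theorem 4.2.** *For every $(\phi,\rho)$ as above,*
$$\dim \mathrm{Wh}_\psi(\pi(\phi,\rho))=\sum_{t'\in \nu_J^{-1}(t)/W_t}\dim\mathrm{Hom}_{W_{t'}}\big(\kappa_{t'},E^{\rm irr}(\phi,\rho)\big).$$

*Proof.* The multiplicity of the sign character of $\mathcal H_x$ is the rank of an idempotent that depends continuously on the parameters $q_h^\epsilon$. It is therefore constant along the deformation in Theorem 4.1 (3). By Theorem 3.4 and Frobenius reciprocity,
$$\begin{aligned}\dim\mathrm{Wh}_\psi(\pi(\phi,\rho))&=\sum_{x\in Y^J/W_\tau}\dim\mathrm{Hom}_{W_{\tau,x}}(\mathrm{sgn},V_0)\\&=\dim\mathrm{Hom}_{W_\tau}\big(\mathbf C[Y^J]\otimes\mathrm{sgn},V_0\big)\\&=\dim\mathrm{Hom}_{W_t}\big(R_t,E^{\rm irr}(\phi,\rho)\big),\end{aligned}$$
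where $R_t=\mathbf C[Y^J]\otimes_{\mathbf C[\Lambda]}t$.

Now $\mathbf C[Y^J]$ is the ring of regular functions on $\mathbb T'$. So $R_t$ is the space of functions on the finite set $\nu_J^{-1}(t)$. An element $v\in W_t$ with linear part $\bar v$ acts by $e^y\mapsto e^{v(o)}e^{\bar v(y)}$. It permutes the lines supported at the points $t'$. If it fixes $t'$, it acts on the corresponding line by $t'(v(o))$. Hence
$$R_t=\bigoplus_{t'\in\nu_J^{-1}(t)/W_t}\mathrm{Ind}_{W_{t'}}^{W_t}\kappa_{t'},$$
and the formula follows. ∎

### 4.3. Some examples

Take $J=\emptyset$ and $s=1$. Then $H$ is the principal endoscopic group $G_{Q,n}$, we have $\nu_J=\nu$, and we may take $x_0=o$.

**Corollary 4.3.**

1. *If $\pi$ is Iwahori-spherical with bounded parameter $(t,u,\rho)$, then $\dim\mathrm{Wh}_\psi(\pi)$ is the multiplicity of $\rho$ in the total cohomology of $\mathrm{IC}(\mathcal R)_{tu}$.*
2. *Let $\Theta$ be an unramified theta representation, and let $t$ be the unitary part of its Satake parameter. Then $\dim\mathrm{Wh}_\psi(\Theta)$ is the number of regular semisimple classes of $G^\vee$ that meet $\nu^{-1}(t)$.*

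*Proof.* (1) Let $\mathcal B^t_u$ be the Springer fiber of $u$ in the centralizer of $t$. By Theorem 4.2, the Whittaker dimension is the multiplicity of $\rho$ in
$$\big(H^*(\mathcal B_u^t)\otimes\mathbf C[\nu^{-1}(t)]\big)^{W_t}.$$
Pull back the Grothendieck–Springer resolution of $\overline G^\vee$ along the finite étale map $\nu$. The resulting map to $\overline G^\vee$ is small, so $\mathrm{IC}(\mathcal R)$ is the $W$-invariant part of the direct image of the constant sheaf. The stalk of that direct image at $tu$ is induced from the $W_t$-module $H^*(\mathcal B_u^t)\otimes\mathbf C[\nu^{-1}(t)]$. Taking invariants proves (1).

(2) The module of $\Theta$ is one-dimensional, with every $T_r$ acting by $q$. Thus $W_t=W$ and $E^{\rm irr}=\mathrm{sgn}$. Each $W_{t'}$ is generated by reflections. So $t'$ contributes $1$ if $W_{t'}$ is trivial, and $0$ otherwise. ∎

For $t=1$, the isomorphism $Y/Y_{Q,n}\simeq Z_\nu$ turns (2) into the count of free Weyl orbits found in [KP, Ga1].

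**Example 4.4.** The group $H$ need not be quasi-split. Take the untwisted double cover of $\mathrm{GL}_2$, with $J=\Delta$ and $s=(a,a^q)$. Here $Y^J=\mathbf Z(1,1)$ and $z_{(1,1)}=(-1,-1)$.

If $a^{q-1}\neq\pm1$, then $H$ is a torus, $\Lambda=2Y^J$, and the Whittaker dimension is $2$. If $a^{q-1}=-1$, then $H$ is the unit group of the quaternion algebra, $\phi$ is a twist of the Steinberg parameter, and $\Lambda=Y^J$. The Whittaker dimension is then $1$, as is known for the odd Weil representations.

**Remark 4.5.** If $G_{\rm der}$ is simply connected, then every cover $\overline G$ as in §2.1 is the restriction of a cover that satisfies (C) and has the same derived group. Take $G'=G\rtimes T_{ad}$, with lattice $Y\oplus Y_{ad}$. Choose $\omega_\alpha\in X$ dual to the simple coroots, and extend $D$ by
$$D'((y,x),(y',x'))=D(y,y')+\sum_{\alpha\in\Delta}Q(\alpha^\vee)\,\alpha(x)\,\omega_\alpha(y').$$
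If $x_\alpha$ is the fundamental coweight for $\alpha$, then $n_\alpha x_\alpha\in Y'_{Q,n}$, which gives (C). Theorem 4.2 thus computes the total Whittaker dimension of the constituents of a restriction from $\overline G'$ to $\overline G$.

## 5. Generic members of L-packets

### 5.1. Regular supercuspidal packets

In §§5.1–5.2, $G$ is almost simple and simply connected, and (C) is not assumed. Thus $Y$ is the coroot lattice. Let $Y_{ad}$ be the coweight lattice.

For a regular elliptic parameter $\phi$, we may assume that $g=\phi(\iota)$ lies in $\overline T^\vee$. Then $g$ has trivial stabilizer in $W$, and $g^q=w(g)$ for an elliptic $w\in W$. Conversely, any such $g$ comes from a regular elliptic $\phi$. This $\phi$ is unique up to conjugacy, since $1-w$ is surjective on $\overline T^\vee$.

Let $\mathcal L(\phi)$ be the set of irreducible genuine representations of depth zero with inertial parameter $g$. Any local Langlands correspondence has these packets, provided that it matches depth zero with tame parameters and agrees with Definition 2.3 on inertia. For $n=1$ they are the packets of [DR].

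Choose $s\in\nu^{-1}(g)$. Then $s^q=z_y\,w(s)$ for some $y\in Y$. Define
$$\mathrm{ob}(\phi)=[y]\ \in\ \mathcal O_w:=Y/\big(Y_{Q,n}+(1-w)Y_{ad}\big).$$
Changing $s$ changes $y$ by an element of $(1-w)Y+Y_{Q,n}$, so this class is well defined. Call $z\in T^\vee$ *isolated* if the coroots with $z(\alpha^\vee)=1$ span $Y\otimes\mathbf Q$.

**Theorem 5.1.**

1. *The packet $\mathcal L(\phi)$ consists of supercuspidal representations. It is a torsor under the character group of $Z_{\overline G^\vee}(\phi)$.*
2. *It has a member that is generic for some $\psi$ if and only if $\mathrm{ob}(\phi)=0$.*
3. *If $Z_\nu$ contains no isolated element other than $1$, then $\mathrm{ob}(\phi)$ always vanishes. Otherwise it is nonzero for some $\phi$, once $q$ is large in terms of the type of $G$.*

*Proof.* (1) Consider the pairs $(s,v)$ in which $s\in\nu^{-1}(g)$, the element $v\in\widetilde W$ has linear part $w$, and $s^q=v\cdot s$. Such a $v$ has a unique fixed point $x$. Since $\widetilde W$ is the affine Weyl group, $x$ is a vertex and $v$ is elliptic in $W_x$.

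The stabilizer of $s$ in $W_x$ is trivial. So the series of $(s,\zeta)$ in $\mathsf G_x^\natural(k)$ consists of a single cuspidal Deligne–Lusztig representation. By Lemma 2.2, its compact induction $\pi(s,v)$ is irreducible and supercuspidal.

Conversely, a member of $\mathcal L(\phi)$ contains a cuspidal pair $(\sigma,\tau)$ whose parameter $s$ lies over $g$. Then $s^q=v\cdot s$ for some $v\in W_\sigma$, and the linear part of $v$ must be $w$. So $\sigma$ is the fixed point of $v$, and the member is $\pi(s,v)$.

By Lemma 2.2, two pairs give the same representation exactly when they are conjugate under $Y$. Since $Y$ acts transitively on $\nu^{-1}(g)$, we may fix $s$. The translation part of $v$ then runs over a coset of $Y_{Q,n}$, taken modulo $(1-w)Y_{Q,n}$. Finally, $Y_{Q,n}/(1-w)Y_{Q,n}$ is the character group of $(\overline T^\vee)^w=Z_{\overline G^\vee}(\phi)$.

(2) Suppose that a member $\pi$ is $\psi$-generic. By Proposition 2.4, $\pi^{G_x^+}\neq0$ for $x=x_\psi\in Y_{ad}$. After conjugating by $W_x$, a constituent of this space has parameter $s\in\nu^{-1}(g)$. Then $s^q=v\cdot s$, where $v$ fixes $x$ and has linear part $w$. The translation part of $v$ is $(1-w)x$, so $\mathrm{ob}(\phi)=0$.

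Conversely, if $\mathrm{ob}(\phi)=0$, we may take $y=(1-w)x$ with $x\in Y_{ad}$. Then $\pi(s,yw)$ is induced from the hyperspecial vertex $x$. A Deligne–Lusztig representation in general position is generic [DL, §10]. By Proposition 2.4, $\pi(s,yw)$ is $\psi$-generic whenever $x_\psi=x$.

(3) The characters of $\mathcal O_w$ are the elements $z\in Z_\nu$ whose lifts to $\mathrm{Hom}(Y_{ad},\mathbf C^\times)$ are fixed by $w$. By Steinberg's theorem, the stabilizer of such a lift is generated by the reflections with $z(\alpha^\vee)=1$. This group contains an elliptic element exactly when $z$ is isolated. Hence some $\mathcal O_w$ is nonzero if and only if $Z_\nu$ contains an isolated element $z\neq1$.

Fix such a $w$, and let $r$ be the rank of $G$. The group $\{g:g^q=w(g)\}$ has order $\det(q-w)\geq(q-1)^r$. The obstruction is a homomorphism from this group to $\mathcal O_w$. It is surjective, because $s\mapsto s^q/w(s)$ is surjective on $T^\vee$. So it is nonzero on at least half of the group.

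If $g$ in this group is fixed by some $u\neq1$ in $W$, then it is fixed by every $w^iuw^{-i}$. It therefore lies in a $w$-stable subgroup of $\overline T^\vee$ of dimension less than $r$, whose number of components is bounded in terms of $W$. There are only $O(q^{r-1})$ such $g$, with a constant depending on $W$. For large $q$, some $g$ with trivial stabilizer thus has nonzero obstruction. ∎

### 5.2. The degrees in which the conjecture fails

**Corollary 5.2.** *Suppose that $Q=1$ on short coroots. Then $Z_\nu$ contains an isolated element other than $1$ if and only if a bad prime divides $n$, except when $G=\mathrm{Sp}_{2r}$ and $n\equiv2\pmod4$, in which case it contains none.*

*Proof.* The group $G^\vee$ is adjoint, so the orders of its nontrivial isolated elements are the coefficients greater than $1$ of its highest root. These involve only bad primes, and each bad prime is such a coefficient. As $Z_\nu$ is killed by $n$, the condition is necessary.

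The functionals $B_Q(y,\cdot)$ form the lattice $L\subset X$ generated by the long roots. Thus $Z_\nu$ is the image of $L\otimes\mu_n$ in $T^\vee=X\otimes\mathbf C^\times$. Let $\ell$ be a bad prime dividing $n$.

- *Type $C_r$.* Here $\ell=2$ and $L=2X$, so $Z_\nu=T^\vee[n/2]$. It contains a nontrivial isolated element exactly when $4\mid n$.
- *$\ell=2$, other types.* Take $z=\alpha(-1)$ for a long root $\alpha$. It is nontrivial because the type is not $C$. It is isolated because, outside type $A$, the roots orthogonal to $\alpha$ span a hyperplane.
- *$\ell$ odd and prime to $[X:L]$.* Then $Z_\nu$ contains $T^\vee[\ell]$, and hence an isolated element of order $\ell$.

The only remaining cases are $G_2$ and $E_6$ with $\ell=3$. Let $\zeta_3$ be a primitive cube root of unity. For $G_2$ take $z=\alpha(\zeta_3)$ with $\alpha$ long. For $E_6$ take $z=(\alpha-\beta)(\zeta_3)$, where $\alpha,\beta$ are adjacent simple roots. The coroots trivial on $z$ form a system of type $A_2$ in the first case and $A_2^3$ in the second. ∎

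Together with Theorem 5.1, this proves Theorem 1.3. The symplectic exception is consistent with the known correspondence for the metaplectic double cover [GS].

**Example 5.3.** Let $F=\mathbf Q_5$, $G=G_2$ and $n=2$. Then $Y_{Q,2}=2Y$, the dual group is $G_2(\mathbf C)$, and $\nu$ is squaring. Let $g$ be the element on which both simple roots take the value $e^{2\pi i/6}$. It is regular and satisfies $g^5=g^{-1}$, so it defines a regular elliptic parameter with $w=-1$.

If $s^2=g$, then $s^5/w(s)=g^3\neq1$. Since $\mathcal O_w=Y/2Y\simeq Z_\nu$, the obstruction is nonzero. The packet consists of four supercuspidal representations, and none of them is generic.

**Remark 5.4.** For $G_2$, $F_4$ and $E_8$, the generic members of $\mathcal L(\phi)$ correspond to the $s\in\nu^{-1}(g)$ with $s^q=w(s)$. Their number is either $0$ or $|Z_\nu^w|=|\mathcal O_w|$. For large $q$, the generic representations of type $w$ are thus about as numerous as for the linear group, but they occupy only about $1/|\mathcal O_w|$ of the packets. Relabelling the packets, for example by quadratic twists of the parameters, cannot restore the conjecture.

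### 5.3. Covers of very good degree

**Theorem 5.5.** *Let $G$ be simple and adjoint. Suppose that $n$ is prime to the bad primes, to $|Z(G^\vee)|$ and to every $Q(\alpha^\vee)$. For every tame discrete parameter $\phi$, there is a generic datum for which $\pi(\phi,\mathbb 1)$ is defined and generic.*

*Proof.* The identity $B_Q(\alpha^\vee,y)=\alpha(y)Q(\alpha^\vee)$ gives $Y_{Q,n}=nY$. Hence (C) holds, $\overline G^\vee=G^\vee$, and $\nu$ is the $n$-th power map.

We may assume that $g=\phi(\iota)$ lies in $T^\vee$. Its centralizer $H^\vee$ is connected. We have $\phi(\mathrm{Fr})\in H^\vee\dot w$ for some $w\in W$ that preserves the positive roots of $\Phi_g$. The element $g$ belongs to the finite group
$$S=\{z\in Z(H^\vee):z^q=w(z)\}.$$

We claim that $|S|$ is prime to $n$. Suppose that $z\in S$ has prime order $\ell\mid n$. Then $w(z)=z^q=z$, so $z$ centralizes the image of $\phi$. Since $\ell$ is good and does not divide $|Z(G^\vee)|$, the centralizer of $z$ is a proper Levi subgroup. This contradicts the discreteness of $\phi$.

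Therefore $g=s^n$ for some $s\in S$. In particular, $s^q=w(s)$ and
$$\Sigma_s=\{\alpha+j:\alpha\in\Phi_g,\ j\in n\mathbf Z\}.$$
After conjugation, $w$ is an elliptic element of some $W_J$. It fixes the sum of the positive coroots of $\Phi_g$, on which no root of $\Phi_g$ vanishes. So no root of $M_J$ lies in $\Phi_g$, and $(J,s)$ is a generic datum.

The point $o$ is special for $\Sigma_s$ and is fixed by $w$. Hence $H$ is unramified with $o$ hyperspecial, and we take $x_0=o$. By construction, $\phi$ comes from a bounded unramified parameter of $H$.

Since $W_0$ fixes $o$, the constant function is a $W_t$-invariant vector in the space $R_t$ from the proof of Theorem 4.2. By Theorem 4.1 (4), $E^{\rm irr}(\phi,\mathbb 1)=E(\phi,\mathbb 1)$ also contains the trivial representation. Hence $\dim\mathrm{Wh}_\psi(\pi(\phi,\mathbb 1))\geq1$. ∎
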